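# Risk trading on networks: a safe window for the Basle parameter and a law for cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the risk-trading game of Thurner, Hanel and Pichler suggested a phase transition of system safety in the Basle parameter, and higher default rates in networks with many short cycles. We analyze a version of the game with standardized bets on arbitrary regular networks of connectivity $C$. We prove that there are two phase transitions and locate both. The mean first-default time is exponential in $C$ if every fragile bank, but fewer than half of all banks, offers its risk on the market. On either side of this window it stays bounded, so tightening the rule can destroy safety. Under full regulation, closed cooperatives have the highest default rate of all regular networks, and we determine all cases of equality. On vertex-transitive networks with four-cycle coefficient $\rho$, the default rate under full regulation is $O(1/C+\sqrt{\rho/C})$, and this order is attained.

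## 1. Introduction

A risk limit protects a bank only if some counterparty takes the risk that the bank is told to shed. Thurner, Hanel and Pichler [1] studied this problem in a game in which banks pass their clients' bets to their neighbors. A bank must offer its bets once its ratio of risk to wealth reaches the Basle parameter $L$. Simulations with 36 and 100 banks showed two plateaus of safety as a function of $L$, separated by a steep drop. They also showed that triangles lower the safety of strongly regulated systems.

These observations leave several questions open. Is there a true phase transition, and where? Which $L$ is optimal? Is a tighter rule merely useless, or can it do harm? Which networks are the least safe, and which cycles are responsible?

We answer these questions for a version of the game with bets of one standard size. Section 2 lists all changes to the original. The main result is the following phase diagram. It holds on every regular network, provided that a minority of banks offer their risk at $L=1$. The thresholds $L_0<L_c<1$ and the exponent $\sigma>0$ are explicit and independent of the network, and $N$ is the system size.

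| Regime | Range | Mean first-default time | Default rate |
|---|---|---|---|
| lax | $L>1$ | bounded | explicit positive limit |
| safe window | $L_c<L\le 1$ | at least $c\,e^{\sigma C}/N$ | exponentially small |
| over-regulated | $L_0<L<L_c$ | bounded | of order $1/C$ |
| fully regulated | $L\le L_0$ | bounded | from order $1/C$ to order $C^{-1/2}$, depending on cycles |

This work is related to research on adverse effects of regulation. Risk limits can destabilize markets through leverage cycles [2,3], and capital rules can induce banks to hold less liquidity against fire sales [4]. Those mechanisms act through prices. Here the price is fixed, and the damage comes from using up counterparties. Clustered and unclustered networks have been compared for information contagion [5] and for threshold cascades [6]. In the latter case the best regular graph depends on the distribution of thresholds.

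A second related field is dynamic matching. The contrast between losses of order $1/C$ and exponentially small losses was found by Akbarpour, Li and Oveis Gharan [7]. The closest precedent for our threshold at one half is due to Ashlagi, Burq, Jaillet and Manshadi [8], whose waiting times change scale when hard-to-match agents become the majority. Both papers assume independent random compatibilities, so network structure plays no role. Recent results on general networks treat a centrally designed policy, with constants that depend on the network [9]. Our bounds concern uncoordinated trading, are uniform over networks, and identify the extremal ones.

Two technical ideas come from earlier work. Moment bounds for interference queues exploit the fact that service is shared in proportion to queue lengths [10–12]. We develop this idea into a two-sided comparison for all increasing convex functions. Following a single added particle is a standard device for annihilating systems [13].

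Section 2 defines the game, Section 3 contains the results and their proofs, and Section 4 discusses their scope.

## 2. The Model

### 2.1 Model Structure

The banking system consists of $n$ sites, or sectors. The network is a symmetric 0–1 matrix $A$, with loops allowed and all row sums equal to $d\ge1$. Banks at sites $u$ and $v$ are neighbors if $A_{uv}=1$. We write
$$\Gamma(v)=\{u:A_{uv}=1\},\qquad P=A/d,\qquad \langle f\rangle=\frac1n\sum_v f_v .$$
A *cooperative* is a connected component in which all pairs of sites are linked, loops included.

Each settlement date has its own market, which opens empty. Different dates are independent. At every site, banks carrying a client's bet of sign $+$ and banks carrying one of sign $-$ enter in independent Poisson streams, each of rate $1/d$. The market closes at time $S=CT/2$. Here $T\ge1$ is the random business volume of that date, independent of the streams. It has finite mean and a density that is continuous and positive on $[1,\infty)$.

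Given $T$, a bank thus has $CT$ neighbors on average, and we call $C$ the connectivity. The system contains on average $NT$ banks, where $N=Cn/d\ge C$.

Every bet has size one. Each bank has an independent wealth $W$ with a positive density on $[w_-,w_+]$. We assume $0\le\delta<w_-<1<w_+$, where $\delta$ is the spread. A bank is *fragile* if $W<1$.

We use the two decision rules of [1] with unit risk. A bank is *active*, meaning that it will offer its bet, whenever $1\ge LW$. Otherwise it is active with probability $1-e^{-\alpha/(W+\delta)}$, where $\alpha>0$ is its risk aversion. All other banks are *passive*. The active fraction is
$$p=p(L)=\Pr(W\le 1/L)+E\big[1-e^{-\alpha/(W+\delta)};\,W>1/L\big],\qquad q=1-p .$$

The function $p$ equals one for $L\le L_0:=1/w_+$. It is continuous, strictly decreasing on $[L_0,1/w_-]$, and constant afterwards. These two constant stretches are exact plateaus of the game.

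We assume $p(1)<1/2$ and define $L_c\in(L_0,1)$ by
$$p(L_c)=\tfrac12 .$$
As $\alpha\to0$, $L_c$ tends to the reciprocal of the median wealth.

### 2.2 Model Dynamics

An entering bank proceeds as follows.

1. If some neighbors have open offers of the opposite sign, it accepts one of them, chosen uniformly.
2. Otherwise, if it is active, it offers its bet. If passive neighbors with opposite bets are waiting, a uniformly chosen one accepts at once. If there are none, the offer stays open.
3. Otherwise it waits.

After a trade both banks are hedged, and the offering bank pays $\delta$. At time $S$ a fair coin decides which sign loses. An unhedged bank on the losing side defaults if it is fragile. No other bank defaults.

As in [1], we measure safety by the mean first-default time $t_{\rm FD}$. It is the reciprocal of the probability that at least one default occurs on a given date. The *default rate* $r$ is the expected number of defaults on a date divided by the expected number of banks.

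Let $M_v^\pm$ count the open offers of sign $\pm$ in $\Gamma(v)$, and let $H_v^\pm$ count the waiting passive banks there. For a market that has run for time $s$, put
$$m(s)=E\langle M^+\rangle,\qquad h(s)=E\langle H^+\rangle,\qquad \mu(s)=E\langle \mathbf 1_{M^+>0}\rangle\le m(s).$$
By symmetry these do not depend on the sign. The expected total number of open offers is $2(n/d)m(s)$.

Let $f_a$ be the probability that a bank is fragile and active, and $f_p$ the probability that it is fragile and passive. Then $f_a>0$, while $f_p>0$ exactly when $L>1$. Trading depends on wealth only through the label active or passive. Hence
$$r=\frac{1}{C\,ET}\left[\frac{f_a}{p}\,E\,m(S)+\frac{f_p}{q}\,E\,h(S)\right],\tag{1}$$
where the second term is absent if $q=0$.

This game keeps the fixed spread, the locally visible offers, the priority of accepting over offering, and both decision rules of [1]. It differs in four ways:

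- Each bank holds one bet of standard size.
- A site holds a Poisson number of banks, and the business volume is random.
- A bank decides only once whether to offer, and responses are immediate.
- Wealth is not carried from one date to the next.

All results below concern this version. The letters $c$ and $K$ denote positive constants that may depend on $L,\alpha,\delta$ and the laws of $W$ and $T$, but never on the network or on $C$. Estimates in $C$ hold once $C$ exceeds such a constant.

## 3. Results

### 3.1 Network Effects

We first compare an arbitrary network with a single walk on the integers. Define
$$(X,Y,b)=(M^+,H^-,q)\ \text{ if }p<1,\qquad (X,Y,b)=(M^+,M^-,1)\ \text{ if }p=1 .$$
For $\varphi:\mathbb Z\to\mathbb R$ let $\Delta(k)=\varphi(k+1)-\varphi(k)$, and set
$$Q\varphi(k)=\begin{cases}p\Delta(k)-\Delta(k-1),&k\ge1,\\ p\Delta(k)-b\Delta(k-1),&k\le0,\end{cases}\qquad \Phi_\varphi=\big\langle\varphi(X)+\varphi(-Y)-\varphi(0)\big\rangle .$$
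Let $\mathcal L$ be the generator of the market.

**Lemma 1.** *If $\varphi$ is nondecreasing and convex, then $\mathcal L\Phi_\varphi\le\Phi_{Q\varphi}$ in every state of every regular network.*

*Proof.* Write $X=Ax$ and $Y=Ay$, where $x_u$ and $y_u$ are the counts at site $u$. The function $\Delta$ is nonnegative and nondecreasing, and $P$ is doubly stochastic. Four kinds of transitions change $\Phi_\varphi$.

(i) The count $x_v$ increases at rate at most $(p/d)\mathbf 1_{Y_v=0}$, which raises $\Phi_\varphi$ by $(d/n)[P\Delta(X)]_v$. Since $\Delta(X)\ge\Delta(0)$, the contribution is at most
$$p\langle \mathbf 1_{Y=0}\,P\Delta(X)\rangle\le p\langle\Delta(X)\rangle-p\Delta(0)\langle\mathbf 1_{Y>0}\rangle .$$

(ii) The count $y_v$ increases at rate $(b/d)\mathbf 1_{X_v=0}$, which lowers $\Phi_\varphi$ by $(d/n)[P\Delta(-Y-1)]_v$. Since $\Delta(-Y-1)\le\Delta(-1)$, the contribution is at most
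$$-b\langle\Delta(-Y-1)\rangle+b\Delta(-1)\langle\mathbf 1_{X>0}\rangle .$$

(iii) The count $x_u$ decreases at rate $x_u[P(1/X)]_u$, which changes $\Phi_\varphi$ by $(d/n)[P(-\Delta(X-1))]_u$. If $x_u>0$, then $X\ge1$ on $\Gamma(u)$. Both $1/X$ and $-\Delta(X-1)$ are nonincreasing functions of $X$. By Chebyshev's sum inequality, the product of their averages over $\Gamma(u)$ is at most the average of their product. The contribution is therefore at most
$$-\frac1n\sum_u x_u\sum_{v\in\Gamma(u)}\frac{\Delta(X_v-1)}{X_v}=-\langle\mathbf 1_{X>0}\,\Delta(X-1)\rangle .$$

(iv) The count $y_u$ decreases at rate at most $p\,y_u[P(1/Y)]_u$, which raises $\Phi_\varphi$ by $(d/n)[P\Delta(-Y)]_u$. Both $1/Y$ and $\Delta(-Y)$ are nonincreasing in $Y$. The same inequality bounds the contribution by $p\langle\mathbf 1_{Y>0}\,\Delta(-Y)\rangle$.

The sum of the four bounds is the average over sites of
$$p\Delta(X)-\mathbf 1_{X>0}\big[\Delta(X-1)-b\Delta(-1)\big]+p\big[\Delta(-Y)-\Delta(0)\big]-b\Delta(-Y-1).$$
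This expression equals $Q\varphi(X)+Q\varphi(-Y)-Q\varphi(0)$. ∎

All counts are bounded by the Poisson number of arrivals. Dynkin's formula therefore applies to the test functions below, which grow at most exponentially.

### 3.2 Regulation Parameter Effects

Regulation acts on the market through $p$. Put
$$\sigma=\sigma(p)=\tfrac12-\sqrt{pq}.$$
Let $Z_s$ be the difference of two independent Poisson variables of mean $s$. In terms of modified Bessel functions,
$$m^*(s):=E(Z_s)_+=s\,e^{-2s}\big(I_0(2s)+I_1(2s)\big).$$
We have $m^*(s)\le\sqrt{s/2}$ for all $s$, and $m^*(s)\sim\sqrt{s/\pi}$ as $s\to\infty$.

**Proposition 2.** *On every regular network and for all $s\ge0$:*

*(a) If $p<1/2$, then $m(s)\le e^{-2\sigma s}/(\sqrt{q/p}-1)$.*

*(b) If $p<1$, then $m(s)\le p/(1-\sqrt p)^2$.*

*(c) If $p=1$, then $m(s)\le m^*(s)$.*

*(d) For every $p$, $\ \frac{d}{ds}(h-m)=1-2p+2p\mu$.*

*Proof.* (a) Take $\varphi(k)=\gamma^k$ with $\gamma=\sqrt{q/p}>1$. Then $Q\varphi(k)=-2\sigma\varphi(k)$ for $k\le0$, and $Q\varphi(k)\le-2\sigma\varphi(k)$ for $k\ge1$. Lemma 1 gives $\mathcal L\Phi_\varphi\le-2\sigma\Phi_\varphi$. Since $\Phi_\varphi=1$ initially, $E\Phi_\varphi\le e^{-2\sigma s}$. Finally,
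$$\Phi_\varphi\ge\langle\gamma^X-1\rangle\ge(\gamma-1)\langle X\rangle .$$

(b) Take $\varphi(k)=(\gamma^k-1)_+$ with $\gamma=p^{-1/2}$, and let $\kappa=(1-\sqrt p)^2$. Then $Q\varphi(k)$ equals $0$ for $k<0$, equals $p(\gamma-1)$ for $k=0$, and equals $-\kappa\gamma^k$ for $k\ge1$. Also $\Phi_\varphi=\langle\varphi(X)\rangle$. Hence $\mathcal L\Phi_\varphi\le p(\gamma-1)-\kappa\Phi_\varphi$, and so
$$(\gamma-1)m\le E\Phi_\varphi\le p(\gamma-1)/\kappa .$$

(c) For $p=1$, the operator $Q$ is the generator of the walk $Z$. The functions $\varphi_t(k)=E(k+Z_{s-t})_+$ are nondecreasing and convex, and $\partial_t\varphi_t=-Q\varphi_t$. By Lemma 1,
$$\frac{d}{dt}E\,\Phi_{\varphi_t}(t)=E\big[\mathcal L\Phi_{\varphi_t}-\Phi_{Q\varphi_t}\big]\le0 .\tag{2}$$
The quantity $E\Phi_{\varphi_t}(t)$ equals $m^*(s)$ at $t=0$ and $m(s)$ at $t=s$.

(d) Consider the number of waiting $-$ banks minus the number of open $+$ offers. It rises by one with every passive $-$ arrival, and with every active $-$ arrival that sees a $+$ offer. It falls by one with every active $+$ arrival that sees no $-$ offer. Nothing else changes it. Multiplying by $d/n$ and taking expectations gives the drift $q+p\mu-p(1-\mu)$. ∎

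Part (d) explains the threshold. If open offers are rare, active banks are served by passive ones, and the reserve of waiting banks changes at rate $1-2p$. For $p>1/2$ this cannot go on.

### 3.3 Global Safety

**Theorem 3.** *On every regular network the following hold.*

*(a) If $L>1$, then $t_{\rm FD}\le K$ and $r=f_p(1-2p)/(2q)+O(1/C)$.*

*(b) If $L_c<L\le1$, then $r\le Ke^{-\sigma C}$ and*
$$\big(\sqrt{q/p}-1\big)\frac CN\,e^{\sigma C}\le t_{\rm FD}\le KC\,e^{C/2}.$$
*If the network contains a cooperative, then also $t_{\rm FD}\le KC^{5/2}e^{\sigma C}$.*

*(c) If $L<L_c$, then $t_{\rm FD}\le K$ and $r\ge c/C$. Moreover, $r\le K/C$ for $L_0<L<L_c$, and $r\le K/\sqrt C$ for $L\le L_0$.*

*Proof.* Given that some offer is open at time $S$, a default occurs with probability at least $f_a/(2p)$. Given that some passive bank is still waiting, a default occurs with probability at least $f_p/(2q)$.

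(a) Here $p<1/2$ and $f_p>0$. By Proposition 2(a), both $m$ and $\int_0^\infty\mu$ are bounded. Part (d) then gives $h(s)=(1-2p)s+O(1)$, and the formula for $r$ follows from (1).

Given $T$, the numbers of passive and active banks are independent Poisson variables with means $qNT>pNT$. For large $C$ the passive banks are therefore more numerous with probability at least $1/2$. Every trade uses up an active bank, so in that event some passive bank is left waiting. Thus $t_{\rm FD}\le K$.

(b) Here $p<1/2$ and $f_p=0$, so only holders of open offers can default. The expected number of defaults is at most $(N/C)\,E\,m(S)$. Since $S\ge C/2$, Proposition 2(a) gives the lower bound on $t_{\rm FD}$. Together with (1) it also gives the bound on $r$.

For the upper bounds on $t_{\rm FD}$, restrict to the event $T\le1+1/C$, which has probability at least $c/C$. Given $S$, some active $+$ bank enters with probability at least $1-e^{-pS}$. The first such bank has no $-$ neighbor at all with probability $e^{-S}$, and its offer then stays open. This proves $t_{\rm FD}\le KCe^{C/2}$.

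Now consider a cooperative. Among its arrivals, let $U$ be the number of active $+$ banks minus the number of passive $-$ banks. Let $V$ be the same quantity with the signs exchanged. These are independent walks that step up at rate $p$ and down at rate $q$. As long as both stay nonpositive, induction over the arrivals shows that no offer stays open, and that $H^-=-U$ and $H^+=-V$ in the cooperative.

Put $t=S-1$. The walk $V$ stays nonpositive forever with probability $1-p/q$. Counting Dyck paths gives
$$\Pr\big(U\le0\text{ on }[0,t],\ U(t)=0\big)=e^{-t}\sum_{j\ge0}\frac{(pq\,t^2)^j}{j!\,(j+1)!}=\frac{e^{-t}I_1(2t\sqrt{pq})}{t\sqrt{pq}}\ge c\,t^{-3/2}e^{-2\sigma t}.$$
Independently, with probability $pe^{-2}$, the only arrival in the cooperative during $(t,S]$ is an active $+$ bank. If all three events occur, its offer stays open. This proves $t_{\rm FD}\le KC^{5/2}e^{\sigma C}$.

(c) Here $p>1/2$ and $f_p=0$. The upper bounds on $r$ follow from (1) and Proposition 2(b,c).

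Fix $k$ with $(2p-1)(k-1)\ge2$, and integrate Proposition 2(d) from $s_1=C/2$ to $s_2=kC/2$. We have $h(s_1)\le s_1$, and $m(s_2)=O(\sqrt C)$ by Proposition 2(b,c). Therefore
$$2p\int_{s_1}^{s_2}\mu\ \ge\ (2p-1)(s_2-s_1)-h(s_1)-m(s_2)\ \ge\ \frac C2-O(\sqrt C).$$
The density of $T$ is bounded below on $[1,k]$, so $E\mu(S)\ge c$. The probability that some offer is open at time $S$ is at least $E\mu(S)$, and so is $E\,m(S)$. This gives $t_{\rm FD}\le K$ and $r\ge c/C$. ∎

Theorem 3 establishes phase transitions for the order parameter proposed in [1]. Consider any sequence of networks with $C\to\infty$ and $\log N=o(C)$. Then $C^{-1}\log t_{\rm FD}$ tends to zero for $L<L_c$ and for $L>1$. Inside the window all its limit points lie in $[\sigma,1/2]$. For networks that contain a cooperative,
$$\lim_{C\to\infty}\frac{\log t_{\rm FD}}{C}=\begin{cases}\frac12-\sqrt{p(L)\,(1-p(L))},&L_c<L\le1,\\[2pt] 0,&L<L_c\ \text{ or }\ L>1.\end{cases}$$

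For these networks the transition at $L_c$ is continuous, with $\sigma\sim(p-\tfrac12)^2$, and the transition at $L=1$ is a jump. The unique maximum is at $L=1$, the loosest rule that still forces every fragile bank to offer. Since cooperatives attain the exponent $\sigma$, it is the best guarantee that holds for all networks.

The guarantee also survives feedback from wealth. Suppose that the probability of being active depends on the site and on the whole past, but never exceeds some $p<1/2$, and that all fragile banks are active. The rate bounds in (i), (iii) and (iv) of Lemma 1 remain true. The rate in (ii) can only increase, which lowers the drift. Hence Proposition 2(a) and the lower bound on $t_{\rm FD}$ in Theorem 3(b) still hold.

### 3.4 Effects of Cyclicality

By Theorem 3(a), topology does not affect the limiting default rate under lax regulation. We now turn to the fully regulated plateau $L\le L_0$, where $p=1$ and $f_a=f:=\Pr(W<1)$.

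**Theorem 4.** *Let $L\le L_0$. For every $C>0$ and every regular network,*
$$r\le\frac{f\,E\,m^*(CT/2)}{C\,ET}.$$
*Equality holds if and only if every component is a cooperative or a complete bipartite graph. As $C\to\infty$, the right side is asymptotic to $f\,E\sqrt T/(ET\sqrt{2\pi C})$.*

*Proof.* The inequality follows from (1) and Proposition 2(c). The asymptotic form follows by dominated convergence.

Suppose that two neighborhoods $\Gamma(u)$ and $\Gamma(u')$ overlap but differ. At any time $t>0$ there is a positive probability that the only arrivals so far are two $+$ banks, at $u$ and at $u'$. In this state $X$ takes both values $1$ and $2$ on $\Gamma(u)$. For $t<s$ the function $\varphi_t$ in (2) is strictly convex, because its second difference at $k$ is $\Pr(Z_{s-t}=-k)>0$. Chebyshev's inequality in step (iii) is then strict. Hence $m(s)<m^*(s)$ for every $s>0$.

Equality thus requires any two neighborhoods to be equal or disjoint. Suppose this holds, and fix $v$. All sites of $B=\Gamma(v)$ are linked to $v$, so they have a common neighborhood $B'$, which contains $v$. Likewise, all sites of $B'$ have neighborhood $B$. If $B=B'$, the component is a cooperative. Otherwise $B$ and $B'$ are disjoint, and the component is complete bipartite.

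Conversely, in both cases the $+$ banks of $B$ and the $-$ banks of $B'$ form a closed market in which all opposite pairs are neighbors. Then $M_v^+$ has the law of $(Z_s)_+$, and equality holds. ∎

The bipartite case shows that the clustering coefficient used in [1] does not determine the default rate in this game. In fact triangles can always be removed without any effect.

**Proposition 5.** *For every regular network there is a triangle-free network with the same $d$ and the same default rate, for all $L$ and $C$.*

*Proof.* Take the sites $(v,0)$ and $(v,1)$, and link $(u,0)$ to $(v,1)$ when $A_{uv}=1$. The $+$ banks of layer $0$ and the $-$ banks of layer $1$ play a copy of the original game. The remaining banks play another copy. The expected numbers of defaults and of banks both double. ∎

Cycles of length four do give control. For a vertex-transitive network define
$$\rho=d\,(P^4)_{vv}\in(0,1],$$
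the probability that a random three-step path closes into a four-cycle. The clustering coefficient $d(P^3)_{vv}$ is at most $\sqrt\rho$ by the Cauchy–Schwarz inequality. Many triangles therefore force many four-cycles, but the converse fails.

**Theorem 6.** *Let $L\le L_0$. On every vertex-transitive network,*
$$m(s)\le481\max\{1,\sqrt{\rho s}\},\qquad\text{and hence}\qquad r\le K\left(\frac1C+\sqrt{\frac\rho C}\right).$$
*On the incidence graph of the projective plane over any finite field, $\rho=(2d-1)/d^2$ and $r\ge c\,(1/C+\sqrt{\rho/C})$. The bound thus has the right order at every scale of $\rho$.*

We use two facts about a Poisson process $\eta$ with intensity measure $\nu$ [14, Theorems 4.1 and 18.7]. The Mecke formula states that, for $F\ge0$,
$$E\sum_{z\in\eta}F(z,\eta)=\int EF(z,\eta+\delta_z)\,\nu(dz).$$
The Poincaré inequality states that, for square-integrable $F$,
$$\operatorname{Var}F(\eta)\le E\int\big(F(\eta+\delta_z)-F(\eta)\big)^2\,\nu(dz).$$

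*Proof of Theorem 6.*

*Step 1: one extra bank changes one count.* Give every arrival independent uniform scores, indexed by the pairs $(u,j)$ with $u$ a site and $j\ge1$. An arrival at $v$ considers the pairs with $u\in\Gamma(v)$ and $j$ at most the number of opposite offers at $u$. It takes an offer from the site whose pair has the lowest score. This realizes the uniform choice, and it makes the offer counts a function of a marked Poisson process.

Suppose that two states differ by one extra offer, and let the same bank enter both. If it does not select the extra pair in the larger state, it acts identically in both. If it does select that pair, the larger state becomes the former smaller one, while the smaller state gains or loses one offer. In either case the states again differ by one offer. Inserting one arrival therefore changes the state by exactly one offer at all later times.

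*Step 2: a variance bound.* For $\beta\ge1$ put
$$G_u(t)=\big[P\,(1-M^+(t)/\beta)_+\big]_u .$$
If the $+$ offers change by one at site $\xi$, then $G_u$ changes by at most $(d/\beta)(P^2)_{u\xi}$. The sum of the squares of these bounds over $u$ is $d\rho/\beta^2$. The total intensity of arrivals up to time $t$ is $2nt/d$. Summing the Poincaré inequality over $u$ and using transitivity, we obtain
$$\operatorname{Var}G_u(t)\le2\rho t/\beta^2 .$$
Transitivity also gives $EG_u(t)\ge1-\mu(t)$.

*Step 3: looking back from a maximum.* Let $s_*$ maximize $m$ on $[0,s]$. Proposition 2(d) with $p=1$ reads $m'=1-2\mu$. For every $\tau\le s_*$ we have $m(s_*)\ge m(s_*-\tau)$, and hence $\int_{s_*-\tau}^{s_*}(1-\mu)\ge\tau/2$. It follows that
$$J=\int_{s_*-\tau}^{s_*}G_u(t)\,dt$$
has mean at least $\tau/2$ and variance at most $2\rho s\tau^2/\beta^2$. Therefore
$$\Pr(J<\tau/4)\le32\rho s/\beta^2 .\tag{3}$$

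*Step 4: the lifetime of an offer.* Insert a $+$ bank at site $u$ at time $s_*-\tau$. Let $R(\tau)$ be the probability that it has an open offer at time $s_*$. Further independent marks decide which of the offers at a site is taken. By the Mecke formula and transitivity,
$$m(s_*)=\int_0^{s_*}R(\tau)\,d\tau .$$

Let $\widetilde M^+$ denote the counts after the insertion. Step 1 gives $\widetilde M^+\le M^++1$. While the inserted offer is open, it is accepted with intensity
$$[P(1/\widetilde M^+)]_u\ \ge\ [P(1/(M^++1))]_u\ \ge\ G_u/\beta .$$
The last inequality uses $(\beta-k)(k+1)\le\beta^2$ for $0\le k\le\beta$.

The indicator that the offer is open, multiplied by the exponential of its integrated intensity, is a supermartingale with initial value at most one. The probability that the offer is open at $s_*$ and that $J\ge\tau/4$ is thus at most $e^{-\tau/(4\beta)}$. With (3),
$$R(\tau)\le e^{-\tau/(4\beta)}+32\rho s/\beta^2\qquad\text{for every }\beta\ge1 .$$

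Put $\ell=\max\{1,\sqrt{\rho s}\}$. For $\tau\le\ell$ use $R\le1$, and for $\tau>\ell$ choose $\beta=\ell^{1/3}\tau^{2/3}$. Then
$$m(s)\le m(s_*)\le\ell+\ell\int_1^\infty\big(e^{-z^{1/3}/4}+32z^{-4/3}\big)\,dz\le(1+384+96)\,\ell .$$
The bound on $r$ follows from (1).

*Step 5: sharpness.* The number of open $+$ offers is at least the total excess of $+$ arrivals over $-$ arrivals. Hence, for $s\ge1$,
$$m(s)\ge\frac dn\,m^*\!\Big(\frac{ns}d\Big)\ge c\sqrt{\frac{ds}n}.$$
The incidence graph is vertex-transitive, has no four-cycles of distinct sites, and has $n=2(d^2-d+1)$. Each site starts $2d^2-d$ closed walks of length four, which gives the stated value of $\rho$. Thus $d/n\ge1/(2d)\ge\rho/4$, and (1) gives $r\ge c\sqrt{\rho/C}$. Theorem 3(c) supplies $r\ge c/C$. ∎

In particular, vertex-transitive networks with $\rho=O(1/C)$ attain the best possible order $1/C$. At the same connectivity, cooperatives have a default rate that is larger by a factor of order $\sqrt C$.

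## 4. Discussion

We have shown that safety in this risk-trading game rests on a reserve of passive banks, which hold their positions until an active bank needs them. The reserve grows when fewer than half of the banks are active, and it cannot be sustained when more than half are. A regulator should therefore force all fragile banks to offer while keeping the active fraction below one half. The conclusion of [1] was that a tighter rule need not help. Here, tightening past $L_c$ reduces the mean first-default time from exponentially large to bounded.

Three observations of [1] have rigorous counterparts in this game. There are two plateaus. The default rate on the regulated plateau obeys power laws in the connectivity. Cycles matter on that plateau, but not under lax regulation. Beyond this, we have identified the least safe networks exactly and found the sharp worst-case dependence on four-cycles.

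The results have limits. The simulations in [1], with unequal bets and evolving wealth, showed safety increasing as $L$ decreased, and we do not claim that a window exists for those parameters. Our window requires $p(1)<1/2$. If $p(1)>1/2$, the proofs of Theorem 3(a,c) bound $t_{\rm FD}$ for every $L$ with $p(L)\neq1/2$. Proposition 5 uses the independence of the two signs at a site. That independence fails when a site holds a single bank, so the proposition does not contradict the triangle effect seen on small graphs. We have also not treated the single point $L=L_c$.

Three extensions remain open. The first is to prove the lower bound on defaults for $p>1/2$ at a fixed business volume, which is the only place where the randomness of $T$ is needed. The second is to remove transitivity from Theorem 6. The third is to allow bets of unequal size to offset each other.
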